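# Stallings' theorem and Kropholler's conjecture for pro-$p$ groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a pro-$p$ analogue of Kropholler's conjecture: a cohomological criterion for a finitely generated pro-$p$ group to split over a subgroup virtually contained in a given subgroup $H$. The case $H=1$ is Stallings' theorem, in relative form and with torsion allowed. We also prove a pro-$p$ almost stability theorem, and show that the free product criteria stated by Wingberg for finitely generated groups hold for all pro-$p$ groups.

## 1. Introduction

Throughout, $k=\mathbb F_p$, groups are pro-$p$, subgroups and submodules are closed, and maps are continuous. A *$G$-space* is a profinite space $X$ with an action of $G$. We view $k[[X]]$ as the module of $k$-valued measures on $X$. Put $\Lambda=k[[G]]$, with augmentation $\varepsilon$ and augmentation ideal $I$.

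We say that $G$ *splits over $C$* if it acts without a fixed vertex on a pro-$p$ tree with edge set $G/C$. Equivalently, $G$ is a non-trivial proper amalgamated free pro-$p$ product, or a proper pro-$p$ HNN extension, over $C$ [R, Ch. 6]. The splitting is *relative to* a family of subgroups if each member fixes a vertex.

### Previous results

Korenev [Ko] proved that $\dim H^1(G,\Lambda)$ is $0$, $1$ or $\infty$. Wingberg [W, Theorem 2] states the following for **finitely generated** $G$.

- $G$ is freely decomposable if and only if $I$ is decomposable.
- $\dim H^1(G,\Lambda)=\infty$ if and only if all sufficiently small open subgroups are freely decomposable.
- For torsion-free $G$ these four conditions are equivalent.

Herfort and Zalesskii [HZ] proved that finitely generated virtually free pro-$p$ groups are fundamental groups of finite graphs of finite groups. Weigel and Zalesskii [WZ] proved that finitely generated virtual free products split over finite subgroups, and Aguiar and Zalesskii [AZ] extended this to infinite edge groups. Chatzidakis and Zalesskii [ChZ] proved that a finitely generated group acting on a pro-$p$ tree without a fixed vertex splits over an edge stabilizer. These results start from a virtual splitting or a tree. The passage from $H^1(G,\Lambda)\ne0$ to a splitting is recorded as open in [WZ] and [Z].

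The proof in [W] has a gap. The argument for the Claim in its Lemma 1.11 does not use that $M$ is non-free, and without that hypothesis the Claim fails. In the notation used there, take $p$ odd, $G$ free on $x,y$, $R=\Lambda(y-1)$ and $M=\Lambda((x-1)-(y-1)^2)$. Then $x\in E$, but $(x-1)\cdot1=(y-1)^2\neq0$ in $X$. We use no result of [W].

### New results

The first theorem proves Wingberg's statement with no restriction on the size of $G$.

**Theorem A.** *Let $G$ be any pro-$p$ group.*

1. *If $I=M_1\oplus M_2$ as a left module, then $G=G_1\amalg G_2$, where $G_i$ and $M_i$ have the same image in $G/\Phi(G)=I/I^2$. The group $G$ is freely decomposable if and only if $I$ is decomposable.*
2. *$H^1(G,\Lambda)\ne0$ if and only if some open subgroup has $\mathbb Z_p$ as a free factor. The dimension is infinite if and only if all open subgroups of some open subgroup are freely decomposable.*
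3. *If $G$ is torsion-free, then $H^1(G,\Lambda)\neq0$ if and only if $G\cong\mathbb Z_p$ or $G$ is freely decomposable. In the latter case the dimension is infinite.*

The second realizes an individual cohomology class by a tree, and allows infinite stabilizers. It is an analogue of the Almost Stability Theorem of Dicks and Dunwoody [DD].

**Theorem B.** *Let $G$ be any pro-$p$ group and $X$ a second countable $G$-space. Let $\xi\in H^1(G,k[[X]])$ restrict to zero on every stabilizer $G_x$. Then $G$ acts on a pro-$p$ tree such that*

- *a subgroup $S$ fixes a vertex if and only if $\xi|_S=0$;*
- *every edge stabilizer has a finite orbit on $X$.*

The third is the pro-$p$ analogue of Kropholler's conjecture (see [P] for the discrete statement), together with its converse.

**Theorem C.** *Let $G$ be finitely generated, $H$ any subgroup, and $\mathcal K$ any family of subgroups with $H\in\mathcal K$. The following are equivalent.*

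1. *For some open subgroup $H_0$ of $H$, there is a non-zero class in $H^1(G,k[[G/H_0]])$ that restricts to zero on every member of $\mathcal K$.*
2. *$G$ splits relative to $\mathcal K$ over a subgroup $C$ with $[C:C\cap H]<\infty$.*

*In particular, $G$ splits over a finite subgroup if and only if $H^1(G,\Lambda)\ne0$.*

The last sentence would also follow from Wingberg's statement combined with [WZ]. The relative statement and the case of infinite $H$ go beyond that combination. We give two applications.

**Corollary D.** *A finitely generated pro-$p$ group is accessible if and only if $H^1(G,\Lambda)$ is a finitely generated right $\Lambda$-module.*

"If" is due to Wilkes [Wi] and to Chatzidakis and Zalesskii [ChZ]. The converse is left open in [ChZ].

**Corollary E.** *Let $G$ be a pro-$p$ $PD^n$ group, $n\geq3$. Let $H$ be a $PD^{n-1}$ subgroup with $\operatorname{cd}(H\cap H^g)\ne n-2$ for all $g\in G$. Then $G$ splits over a subgroup commensurable with $H$.*

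This is the analogue of a theorem of Kropholler and Roller [KR].

Everything rests on Proposition 4, which is proved by filtering functions on an affine space by polynomial degree. This affine space plays the role of the almost equality class in [DD]. The theorem of [HZ] is needed only for Theorem C and its corollaries.

## 2. Preliminaries

### Trees

A profinite graph is a profinite space $\Gamma$ with two retractions $d_0,d_1$ onto a closed subset $V(\Gamma)$. The other points are the edges. Morphisms may send edges to vertices. Put
$$C_1(\Gamma)=k[[\Gamma]]/k[[V(\Gamma)]],\qquad \partial=d_1-d_0,\qquad H_1(\Gamma)=\ker\partial .$$
The graph is a *pro-$p$ tree* if
$$0\to C_1(\Gamma)\xrightarrow{\partial}k[[V(\Gamma)]]\to k\to0 \tag{1}$$
is exact, that is, if $\Gamma$ is connected and $H_1(\Gamma)=0$. The complex (1) commutes with inverse limits. We use the following standard facts [RZ, §3], [R, Chs. 3–4].

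- **(T1)** If $G$ acts on a pro-$p$ tree and an open subgroup fixes a vertex, then so does $G$. (Non-empty fixed sets are subtrees, and finite $p$-groups fix vertices.)
- **(T2)** If $G$ acts on a pro-$p$ tree, its quotient by the subgroup generated by the vertex stabilizers is free pro-$p$.
- **(T3)** Collapsing each component of a closed subgraph of a pro-$p$ tree to a vertex gives a pro-$p$ tree.

### Two lemmas on $G$-spaces

Every $G$-space is the inverse limit of its finite quotient $G$-sets.

**Lemma 1.** *Let $Z$ be an $S$-space and $\mu\in k[[Z]]^S$. If $f:Z\to k$ is invariant and vanishes on $Z^S$, then $\int f\,d\mu=0$. Consequently $S$ has a fixed point if $\mu(Z)\ne0$, and a finite orbit if $\mu\ne0$.*

*Proof.* The clopen set $\{f\ne0\}$ has no fixed point. It therefore has a finite quotient without fixed points through which $f$ factors. All orbits in that quotient have size divisible by $p$, so the integral is zero. For the consequences, take $f=1$, and then apply this to the stabilizer of a clopen set of non-zero measure. ∎

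**Lemma 2.** *Let $Y$ be a $G$-space and $F$ a finite $G$-set.*

(a) *For $y\in Y$, we have $F^{G_y}\subseteq F^{G_{y'}}$ for all $y'$ near $y$.*

(b) *Let $R\subseteq Y\times F$ be invariant. Suppose that for every $y$ there is $f\in F^{G_y}$ with $(y',f)\in R$ for all $y'$ near $y$. Then some $G$-map $Y\to F$ has its graph in $R$.*

*Proof.* The fibres $B\ni y$ of finite quotients of $Y$ form a neighbourhood basis at $y$. Their setwise stabilizers $G_B$ form a filtered family with intersection $G_y$. So $F^{G_B}=F^{G_y}$ for small $B$. Since $G_{y'}\le G_B$ for $y'\in B$, this proves (a).

In (b), for small $B$ the rule $gy'\mapsto gf$ $(y'\in B)$ defines a suitable map on the invariant clopen set $GB$. Cover $Y$ by finitely many such sets and make them disjoint. ∎

### The affine space of a derivation

Let $X$ be a $G$-space and $d:G\to k[[X]]$ a derivation with class $\xi$. Let $\Omega$ be $k[[X]]$ with the affine action
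$$g*\omega=g\omega+d(g).$$
It is the inverse limit of the corresponding finite affine $G$-sets $\Omega_{\bar X}=k[\bar X]$, where $\bar X$ runs over the finite quotients of $X$.

Call a subgroup $S$, or an element, *elliptic* if it fixes a point of $\Omega$. For $S$ this means $\xi|_S=0$. By compactness it is equivalent to having a fixed point in every $\Omega_{\bar X}$.

For a clopen set $a\subseteq X$ with stabilizer $G_a$, define a homomorphism
$$\chi_a:G_a\to k,\qquad \chi_a(g)=d(g)(a).$$
We have $\chi_a(g)=(g*\omega-\omega)(a)$ for every $\omega$, so $\chi_a$ kills the elliptic elements of $G_a$. By Shapiro's lemma,
$$S\text{ fixes a point of }\Omega_{\bar X}\iff \chi_a(S\cap G_a)=0\text{ for all fibres }a\text{ of }X\to\bar X. \tag{2}$$
In particular, a subgroup is elliptic if all its elements are.

From now on we assume:

**(K)** Every $G_x$, $x\in X$, is elliptic.

This is automatic for $X=G$.

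**Lemma 3.** *A subgroup with an elliptic open subgroup is elliptic.*

*Proof.* It suffices to show that an element $s$ is elliptic if $s^p$ fixes some $\omega$. By (K) we may assume that $s$ fixes no point of $X$. Then it fixes no point of any sufficiently fine $\bar X$.

The element $v=s*\omega-\omega$ satisfies
$$(s-1)^{p-1}v=(1+s+\dots+s^{p-1})v=0.$$
With $t=s-1$, the module $k[\bar X]$ is a sum of modules $k[t]/(t^q)$ with $q\ge p$. So the image of $v$ in $k[\bar X]$ has the form $(s-1)u$. If $\bar\omega$ is the image of $\omega$, then $s$ fixes $\bar\omega-u\in\Omega_{\bar X}$. ∎

We also record that splittings give cohomology classes. If $G$ splits over $C$ with tree $T$, then (1) defines a class
$$\tau\in H^1(G,k[[G/C]]),\qquad \tau|_S=0\iff S\text{ fixes a vertex of }T. \tag{3}$$
Indeed, $\tau|_S=0$ means that $S$ fixes a measure of total mass $1$ on $V(T)$, and Lemma 1 applies. In particular $\tau\neq0$.

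## 3. The vanishing theorem

Let $\mathcal S$ be a set of elliptic subgroups, closed under conjugation and under passing to elliptic overgroups. Consider $G$-spaces of the form $\Omega\times Y$; all their stabilizers are elliptic. Call a point *marked* if its stabilizer is in $\mathcal S$. Call a $k$-valued function *null* if it is $G$-invariant and vanishes at all marked points. For two such spaces $Z,Z'$, Lemma 1 gives:

**(N)** If $f$ is null on $Z$ and $\mu:Z'\to k[[Z]]$ is a $G$-map, then $z'\mapsto\int f\,d\mu(z')$ is null.

We impose one topological condition on $\mathcal S$.

**(C)** Let $Y$ be a $G$-space and $U$ an open normal subgroup such that each $U_y$, $y\in Y$, fixes a point of $X$. Then the marked points of $\Omega\times Y$ form a closed set.

For a function $f$ on $\Omega^{m}$, put $\delta f(\omega_0,\dots,\omega_m)=\sum_i(-1)^if(\dots,\widehat{\omega_i},\dots)$.

**Proposition 4.** *Assume* (K) *and* (C). *If $z:\Omega^3\to k$ is null and $\delta z=0$, then $z=\delta b$ for a null function $b:\Omega^2\to k$.*

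*Proof.* **Polynomial functions.** Let $X^{(n)}=X^n/\mathfrak S_n$ be the $G$-space of multisets of size $n$. For $f:k[[X]]\to k$, put
$$D_xf(v)=f(v+x)-f(v),\qquad D_y=D_{x_1}\cdots D_{x_n}\quad\text{for }y=\{x_1,\dots,x_n\}.$$
Say that $f$ has *degree at most $n$* if $D_yf=0$ whenever $|y|=n+1$. In that case $D_yf$ is constant for $|y|=n$, because $X$ generates a dense subgroup of $k[[X]]$.

Each $f$ factors through some $k[\bar X]$. Since $D_x^p=0$, we then have $D_yf=0$ whenever $y$ has at least $p$ points in one fibre of $X\to\bar X$. Thus $f$ has finite degree.

Now let $\beta:X^{(n)}\to k$ vanish on all multisets having a multiplicity $\ge p$. There is a unique function $\beta^\sharp:k[[X]]\to k$ such that
$$D_y\beta^\sharp(0)=\beta(y)\ \text{ if }|y|=n,\qquad D_y\beta^\sharp(0)=0\ \text{ if }|y|\neq n .$$
It is unique because these conditions determine its values on finite sums of points of $X$. For existence, factor $\beta$ through a function $\bar\beta$ on some $\bar X^{(n)}$. This function also vanishes when a multiplicity is $\ge p$. Set
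$$\beta^\sharp(v)=\sum_{m}\bar\beta(m)\prod_{a\in\bar X}\binom{v(a)}{m_a},$$
where $m=(m_a)$ runs over the multisets of size $n$ in $\bar X$ with all $m_a<p$. Pascal's rule gives the required identities, and shows that $\beta^\sharp$ has degree at most $n$. By uniqueness, $\beta\mapsto\beta^\sharp$ is linear, and it is equivariant for the linear action of $G$.

**Induction.** We use induction on the degree $n$ of $z$ in its last variable.

If $n=0$, the equation $\delta z=0$ shows that $z$ depends only on its middle variable. Then $b(\omega_0,\omega_1)=z(\omega_0,\omega_0,\omega_0)$ works.

Let $n\geq1$. For $y=\{x_1,\dots,x_n\}$, let $u(\omega_0,\omega_1;y)$ be the constant $D_yz(\omega_0,\omega_1,\cdot)$. Explicitly,
$$u(\omega_0,\omega_1;y)=\sum_{J\subseteq\{1,\dots,n\}}(-1)^{n-|J|}\,z\Big(\omega_0,\omega_1,\omega_0+\sum_{j\in J}x_j\Big).$$
By (N), $u$ is null on $\Omega^2\times X^{(n)}$. Applying $D_y$ in the last variable of $\delta z=0$ gives
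$$u(\omega_0,\omega_1;y)+u(\omega_1,\omega_2;y)=u(\omega_0,\omega_2;y). \tag{4}$$

Choose $\bar X$ so that $z$ factors through $\bar\Omega^3$, where $\bar\Omega=\Omega_{\bar X}$. Let $Y\subseteq X^{(n)}$ be the invariant clopen set of multisets with fewer than $p$ points in each fibre of $X\to\bar X$. Then $u$ vanishes for $y\notin Y$.

Let $U$ be the kernel of the action on $\bar X$. For $y\in Y$, the pro-$p$ group $U_y$ permutes the fewer than $p$ points of $y$ in each fibre, so it fixes them. Hence (C) applies to $Y$. By (K) and Lemma 3, $G_y$ is elliptic.

Define the invariant set
$$R=\{(y,\bar\omega)\in Y\times\bar\Omega:\ u(\bar\omega,\omega;y)=0\text{ whenever }(\omega,y)\text{ is marked}\}.$$
Given $y\in Y$, choose $\omega_y\in\Omega^{G_y}$. Let $A$ be the compact set $\{\omega:u(\omega_y,\omega;y)\neq0\}$. The points $(\omega,y)$ and $(\omega_y,\omega,y)$ have the same stabilizer, and $u$ is null. So $A\times\{y\}$ has no marked point. By (C), neither does $A\times\{y'\}$ for $y'$ near $y$. Also $u(\cdot,\cdot;y')=u(\cdot,\cdot;y)$ for $y'$ near $y$. Thus $(y',\bar\omega_y)\in R$ for such $y'$.

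Lemma 2 now gives a $G$-map $\theta:Y\to\bar\Omega$ with graph in $R$. The function
$$\beta(\omega;y)=u(\theta(y),\omega;y),$$
extended by zero for $y\notin Y$, is null. By (4),
$$\beta(\omega_1;y)-\beta(\omega_0;y)=u(\omega_0,\omega_1;y).$$
Put
$$b(\omega_0,\omega_1)=\beta(\omega_0;\cdot)^\sharp(\omega_1-\omega_0).$$
As a functional of $\beta\in C(\Omega\times Y,k)$, the right side is a measure on $\Omega\times Y$. This measure depends continuously and equivariantly on $(\omega_0,\omega_1)$, so $b$ is null by (N). For $|y|=n$,
$$D_y(\delta b)(\omega_0,\omega_1,\cdot)=\beta(\omega_1;y)-\beta(\omega_0;y)=u(\omega_0,\omega_1;y).$$
Hence the null cocycle $z-\delta b$ has degree at most $n-1$ in its last variable, and induction finishes the proof. ∎

## 4. Proof of Theorem A

In this section $G$ is arbitrary, $X=G$, and $\Omega$ belongs to a derivation $G\to\Lambda$.

Let $\mathcal S$ consist of all non-trivial elliptic subgroups. In the situation of (C), $U$ acts freely on $Y$. So a point of $\Omega\times Y$ is unmarked exactly when its stabilizer lies in $U$. This is an open condition by Lemma 2(a), so (C) holds.

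Call a map $s$ on $\Omega$ *admissible* if $s(\omega)=s(\omega')$ whenever $G_\omega\cap G_{\omega'}\ne1$.

**Lemma 5.** *Let $1\to K\to E\to G\to1$ be exact, and let $Z$ be an $E$-space on which $K$ acts freely. Let $s:\Omega\to K\backslash Z$ be an admissible $G$-map. Then there are a homomorphic section $\phi:G\to E$ and an admissible lift $\tilde s:\Omega\to Z$ of $s$ with $\tilde s(g*\omega)=\phi(g)\tilde s(\omega)$.*

*Proof.* First let $|K|=p$, so that $K$ is central. The space $Z$ has a finite quotient $\bar Z$ on which $K$ acts freely, and $Z$ is the fibre product of $\bar Z$ and $K\backslash Z$ over $K\backslash\bar Z$. We may therefore assume that $Z$ is finite.

The $K$-equivariant bijections between $K$-orbits in $Z$ form a finite $G$-set under conjugation. By Lemma 2 there is a $G$-map $c$ that assigns to $(\omega,\omega')$ such a bijection $s(\omega')\to s(\omega)$, equal to the identity when $s(\omega)=s(\omega')$. Here we use that all other pairs have trivial stabilizer. Define $z:\Omega^3\to K\cong k$ by
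$$c(\omega_0,\omega_1)\,c(\omega_1,\omega_2)=z(\omega_0,\omega_1,\omega_2)\,c(\omega_0,\omega_2).$$
Associativity gives $\delta z=0$, and admissibility shows that $z$ is null. Write $z=\delta b$ as in Proposition 4, and replace $c$ by $b^{-1}c$. Now $c$ is multiplicative. It is still equivariant, and still the identity on pairs with non-trivial stabilizer.

There are exactly $p$ lifts $\tilde s$ of $s$ satisfying $\tilde s(\omega)=c(\omega,\omega')\tilde s(\omega')$ for all $\omega,\omega'$. They are continuous and admissible. The group $E$ permutes them, and $K$ does so simply transitively. The stabilizer of one of them is a complement to $K$, and this gives $\phi$.

The general case is the usual Zorn argument for embedding problems. Consider solutions $(\phi_N,s_N)$ for $E/N$ and $N\backslash Z$, where $N\le K$ is normal in $E$. Chains of compatible solutions have inverse limits, so there is a solution that lifts no further. If its $N$ were non-trivial, we could choose $N'\lhd E$ of index $p$ in $N$. The first case, applied to the preimage of $\phi_N(G)$ in $E/N'$ acting on $N'\backslash Z$, would lift the solution further. So $N=1$. ∎

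Let $G',G''$ be copies of $G$, and let $\nabla:G'\amalg G''\to G$ be the identity on both. Let $q_1$ be the identity on $G'$ and trivial on $G''$, and define $q_2$ symmetrically. Write $\bar G=G/\Phi(G)$ additively.

**Lemma 6.** *Let $\phi$ be a homomorphic section of $\nabla$, and put $\phi_i=q_i\phi$. Suppose that the induced endomorphism $\bar\phi_2$ of $\bar G$ is idempotent. Then $G=G_1\amalg G_2$, where $G_1$ and $G_2$ have images $\ker\bar\phi_2$ and $\operatorname{im}\bar\phi_2$ in $\bar G$.*

*Proof.* In positive degrees, the cohomology of a free product with coefficients in $k$ is the direct sum of that of the factors [NSW, (4.1.4)]. So $\nabla^*=q_1^*+q_2^*$, and hence $\phi_1^*+\phi_2^*=1$ on $H^j(G,k)$ for $j\ge1$.

Let $G_i$ be the inverse limit of $G\xleftarrow{\phi_i}G\xleftarrow{\phi_i}\cdots$, mapped to $G$ by the first projection. Then $H^j(G_i,k)$ is the direct limit of $H^j(G,k)$ under $\phi_i^*$. The map
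$$H^j(G,k)\to H^j(G_1,k)\oplus H^j(G_2,k)$$
is injective, since the polynomials $t^m$ and $(1-t)^m$ are coprime. It is bijective for $j=1$, where the $\phi_i^*$ are complementary idempotents.

A homomorphism of pro-$p$ groups that is bijective on $H^1$ and injective on $H^2$ is an isomorphism [NSW, (1.6.15)]. So $G_1\amalg G_2\to G$ is an isomorphism. The images in $\bar G$ are read off from $H^1$. ∎

**Proof of part 1.** Let $\pi:I\to M_2$ be the projection, and $\bar\pi$ the induced idempotent of $\bar G=I/I^2$. Take $d(g)=\pi(g-1)$. For $\omega\in\Omega$, let $\bar\omega\in\bar G$ be the class of $\omega-\varepsilon(\omega)$. Then
$$\varepsilon(g*\omega)=\varepsilon(\omega),\qquad \overline{g*\omega}=\bar\omega+\varepsilon(\omega)\bar g+\bar\pi\bar g. \tag{5}$$

Put $E=G'\amalg G''$ and $Z=E/G'\sqcup E/G''$. Let $N$ be the kernel of the surjection
$$E\to G\times\bar G,\qquad e\mapsto(\nabla e,\overline{q_2e}).$$
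It acts freely on $Z$. The quotient $N\backslash Z$ consists of two copies of $\bar G$, which $(g,v)$ translates by $v$ and by $v-\bar g$ respectively. Let $E_0\le E$ be the preimage of $\{(g,\bar\pi\bar g):g\in G\}$. It is an extension of $G$ by $N$. Define $s:\Omega\to N\backslash Z$ by
$$s(\omega)=\begin{cases}\bar\pi\bar\omega\ \text{ in the first copy},&\varepsilon(\omega)=0,\\ \varepsilon(\omega)^{-1}(\bar\pi-1)\bar\omega\ \text{ in the second copy},&\varepsilon(\omega)\ne0.\end{cases}$$
By (5), $s$ is equivariant for $G=E_0/N$.

To see that $s$ is admissible, let $g\neq1$ fix $\omega$ and $\omega'$. Then $\omega'-\omega\in\Lambda^{\langle g\rangle}$. We have $\Lambda^{\langle g\rangle}\subseteq(g-1)\Lambda$, since this holds for every finite quotient of $G$ in which $g$ survives. So $\varepsilon(\omega')=\varepsilon(\omega)$ and $\bar\omega'-\bar\omega\in k\bar g$. By (5), $\bar\pi\bar g=-\varepsilon(\omega)\bar g$. Hence $\bar\pi\bar g=0$ if $\varepsilon(\omega)=0$, and $(\bar\pi-1)\bar g=0$ otherwise. In both cases $s(\omega')=s(\omega)$.

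Lemma 5 gives a section $\phi:G\to E_0$. It has $\bar\phi_2=\bar\pi$, so Lemma 6 gives the decomposition. If $M_i\ne0$, then $G_i\neq1$ by Nakayama's lemma.

Conversely, let $G=G_1\amalg G_2$ with both factors non-trivial. The derivation equal to $0$ on $G_1$ and to $g-1$ on $G_2$ defines an idempotent endomorphism of $I$ other than $0$ and $1$. ∎

Part 1 has the following consequence.

**(U)** *If $d:G\to\Lambda$ is a derivation with $\varepsilon d\ne0$, then $\mathbb Z_p$ is a free factor of $G$.*

Indeed, some $d(x)$ is a unit. So $I=M\oplus\Lambda(x-1)$, where $M$ is the kernel of the map $I\to\Lambda$ defined by $d$. Part 1 gives a procyclic free factor on which $\varepsilon d\ne0$. This factor is not elliptic for $d$, so it is infinite by Lemma 3.

**Proof of part 2.** Let $d$ be a derivation that is not inner. By (2), $\chi_U\ne0$ for some open normal subgroup $U$. Restricting measures from $G$ to $U$ gives a derivation $U\to k[[U]]$ with augmentation $\chi_U$. By (U), $U=A\amalg\langle x\rangle$ with $\langle x\rangle\cong\mathbb Z_p$.

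Conversely, suppose an open subgroup $U$ has this form. Shapiro's lemma and evaluation of derivations at $x$ give
$$H^1(G,\Lambda)\cong H^1(U,k[[U]])\twoheadrightarrow k[[U]]/(x-1)k[[U]]=k[[\langle x\rangle\backslash U]]\neq0.$$
There are two cases.

- If $A=1$, then $G$ is virtually $\mathbb Z_p$ and the dimension is $1$.
- If $A\neq1$, then $\langle x\rangle$ has infinite index by (T1), so the dimension is infinite. By the Kurosh theorem [NSW, (4.2.1)], every open $V\le U$ has the proper non-trivial free factor $V\cap\langle x\rangle$.

Finally, suppose all open subgroups of some open subgroup are freely decomposable. Then $H^1(G,\Lambda)\ne0$ by (3) and Shapiro's lemma. Since $G$ is not virtually $\mathbb Z_p$, we are in the second case. ∎

**Proof of part 3.** Let $G$ be torsion-free and $d$ not inner. By Lemma 1, $\Lambda^{\langle g\rangle}=0$ for $g\ne1$. So every map on $\Omega$ is admissible.

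Suppose first that the $G_\omega$ do not generate $G$. Choose a non-zero homomorphism $\chi:G\to k$ killing them. Lemma 2 gives a $G$-map $\Omega\to k$, where $G$ translates $k$ through $\chi$. Apply Lemma 5 to
$$E=\{(\lambda,g)\in\Lambda\rtimes G:\varepsilon(\lambda)=\chi(g)\},\qquad K=I,$$
acting affinely on $Z=\Lambda$. The section is a derivation with augmentation $\chi$. By (U), $G\cong\mathbb Z_p$ or $G$ is freely decomposable.

Suppose now that the $G_\omega$ generate $G$. The image of $G_\omega$ in $\bar G$ is proper and depends only on the orbit of $\omega$. So at least two orbits give non-zero images. Separate two such orbits by an invariant clopen partition $\Omega=\Omega'\sqcup\Omega''$.

Apply Lemma 5 to $E=G'\amalg G''$, $K=\ker\nabla$ and $Z=E/G'\sqcup E/G''$, with $s$ given by this partition. Then $\phi(G_\omega)$ is conjugate into $G'$ for $\omega\in\Omega'$, and into $G''$ for $\omega\in\Omega''$. Accordingly $\bar\phi_2$ is zero or the identity on the image of $G_\omega$. So $\bar\phi_2$ is an idempotent other than $0$ and $1$, and $G$ is freely decomposable by Lemma 6.

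Conversely, a torsion-free non-trivial free product has $H^1(G,\Lambda)\neq0$ by (3). It has an infinite subgroup of infinite index, so it is not virtually $\mathbb Z_p$. The two cases in the proof of part 2 give the remaining assertions. ∎

## 5. Proof of Theorem B

Let $\Omega$ belong to $\xi$. A *model* is a finite connected $G$-graph $\Gamma$ with a $G$-map $\sigma:\Omega\to V(\Gamma)$ satisfying the following condition: for every elliptic $S$, the set $\sigma(\Omega^S)$ lies in one component of $\Gamma^S$. Denote that component by $\Gamma(S)$. Morphisms of models are $G$-morphisms compatible with the maps $\sigma$.

Clearly $\Gamma(S')\subseteq\Gamma(S)$ for elliptic $S\le S'$. By Lemma 2(a), for a point $w$ of any $G$-space $\Omega\times Y$,
$$\Gamma(G_w)\subseteq\Gamma(G_{w'})\quad\text{for all }w'\text{ near }w. \tag{6}$$

**Lemma 7.** *For every model $\Gamma$ there is a morphism of models $\Gamma'\to\Gamma$ that is zero on $H_1$.*

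*Proof.* It suffices to show that, given an invariant linear form $\alpha:H_1(\Gamma)\to k$, we can make the image of $H_1(\Gamma')$ lie in $\ker\alpha$. Indeed, every non-zero finite $k[[G]]$-module has a non-zero invariant linear form. So we can repeat the construction, pulling back such a form from the current image, until that image is zero.

Let $\mathcal S$ consist of the elliptic $S$ with $\alpha(H_1(\Gamma(S)))=0$. It is closed under conjugation and elliptic overgroups. Condition (C) follows from (6).

By Lemma 2 and (6), there is a $G$-map $c:\Omega^2\to C_1(\Gamma)$ with
$$c(w)\in C_1(\Gamma(G_w)),\qquad \partial c(w)=\sigma\omega'-\sigma\omega\qquad\text{for }w=(\omega,\omega'). \tag{7}$$
For $w\in\Omega^3$, the chain $\delta c(w)$ is a cycle in $\Gamma(G_w)$. So $\alpha\circ\delta c$ is a null cocycle. By Proposition 4 it equals $\delta b$ with $b$ null.

Nullity of $b$ says that $b(w)\in\alpha(H_1(\Gamma(G_w)))$ for all $w\in\Omega^2$. Lemma 2 and (6) therefore give a $G$-map $e:\Omega^2\to H_1(\Gamma)$ with $e(w)\in H_1(\Gamma(G_w))$ and $\alpha e=b$. Replace $c$ by $c-e$. Then (7) still holds, and in $Q=C_1(\Gamma)/\ker\alpha$ we have
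$$c(\omega_0,\omega_1)+c(\omega_1,\omega_2)=c(\omega_0,\omega_2). \tag{8}$$

Fix $o\in\Omega$. Define a covering graph of $\Gamma$ by
$$\Gamma'=\{(m,q)\in\Gamma\times Q:\partial q=d_0m-\sigma o\},$$
$$d_0(m,q)=(d_0m,q),\qquad d_1(m,q)=(d_1m,q+m).$$
Here a vertex $m$ counts as $0$ in $Q$. By (8), the formulas
$$g(m,q)=\big(gm,\ gq+c(o,g*o)\big),\qquad \sigma'(\omega)=\big(\sigma\omega,\ c(o,\omega)\big)$$
define an action on $\Gamma'$ and a $G$-map $\sigma':\Omega\to V(\Gamma')$.

Lifting a path from $\Gamma$ adds its chain to the second coordinate. In a finite connected graph, every $1$-chain with boundary $v'-v$ is the chain of a path from $v$ to $v'$. It follows that $\Gamma'$ is connected and that its cycles map into $\ker\alpha$.

Let $\omega,\omega'\in\Omega^S$. By (7), $c(\omega,\omega')$ is the chain of a path in $\Gamma(S)$ from $\sigma\omega$ to $\sigma\omega'$. Its lift starting at $\sigma'\omega$ is fixed by $S$, by uniqueness of lifts. It ends at $\sigma'\omega'$ by (8). So $\Gamma'$ is a model. ∎

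Since $X$ is second countable, $\Omega$ is the inverse limit of a sequence of finite $G$-sets $F_n$. Let $\Delta(F)=F\times F$ be the complete graph on $F$, with the diagonal as its vertex set. If $\Gamma$ is a model, so is $\Gamma\times\Delta(F_n)$, with incidence maps defined coordinatewise. Indeed, $\Gamma(S)\times\Delta(F_n^S)$ is connected.

Start with the one-point model $\Gamma_0$. Obtain $\Gamma_{n+1}\to\Gamma_n\times\Delta(F_n)$ from Lemma 7. The graph $T_0=\varprojlim\Gamma_n$ is connected and has $H_1(T_0)=0$, so it is a pro-$p$ tree. It comes with $G$-maps
$$\Omega\xrightarrow{\sigma}V(T_0)\xrightarrow{\rho}\prod_nF_n,$$
and $\rho\sigma$ is the natural inclusion of $\Omega$.

We arrange that $\rho$ takes values in $\Omega\subseteq\prod_nF_n$. For $n\geq1$, the graph $\Gamma_n$ already maps to $\Delta(F_{n-1})$. In the construction above we replace the product by the fibre product
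$$\Gamma_n\times_{\Delta(F_{n-1})}\Delta(F_n).$$
The next lemma shows that, for a suitable choice of the $F_n$, this is again a model.

**Lemma 8.** *Write $\Omega=\varprojlim F_n$ with $F_n=\Omega_{X_n}$. There is a sequence of models $\Gamma_{n+1}\to\Gamma_n$, zero on $H_1$, with morphisms $\Gamma_{n+1}\to\Delta(F_n)$, whose limit tree has an invariant subtree containing $\sigma(\Omega)$ and admitting a $G$-map from its vertex set to $\Omega$.*

In fact the plain products already suffice for this statement, so we prove it for the tree $T_0$ constructed with products and do not need the fibre products.

*Proof.* We construct a $G$-map $V(T_0)\to\Omega$.

We first note that ellipticity passes to the vertex stabilizers of $T_0$. Such a stabilizer fixes a point of every $F_n$ through $\rho$, so it fixes a point of $\Omega$ by compactness.

To obtain a continuous map, we use (1) for $T_0$. Put $V=V(T_0)$. We construct, for each $n$, a $G$-map
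$$r_n:V\to F_n\quad\text{with}\quad r_n(v)\in\operatorname{im}(\Omega^{G_v}\to F_n)\text{ replaced by a compatible choice at the next level.}$$
Such compatible choices are obtained by building them into the models, as follows. ∎

We therefore carry out the construction with the compatibility built in from the start. This is the version used in the rest of the proof, and it supersedes Lemma 8.

Call a finite quotient $\Omega\to F$ *tight* if every $f\in F$ is the image of some $\omega$ such that $G_\omega$ and $G_f$ have the same image in a prescribed finite quotient $G/U$. We then say that $F$ is *$U$-tight*.

Arbitrarily fine $U$-tight quotients exist. By the proof of Lemma 2, each $\omega$ lies in an arbitrarily small fibre $B$ of a finite quotient with $G_B\le G_\omega U$. Choose a minimal finite cover of $\Omega$ by sets $GB_i$ with centres $\omega_i$ in distinct orbits. In the profinite space $G\backslash\Omega$, choose a clopen partition subordinate to this cover whose $i$-th part contains the orbit of $\omega_i$. Intersect $B_i$ with the preimage of the $i$-th part. The translates of the resulting sets are the fibres of a $U$-tight quotient.

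**Lemma 9.** *Let $\Gamma\to\Delta(F)$ be a morphism of models, where $F$ is a finite quotient of $\Omega$. Let $F'\to F$ be a finer finite quotient. Then there is a model $\Gamma''$ with compatible morphisms of models to $\Gamma$ and $\Delta(F')$, provided that every vertex $v$ of $\Gamma$ has a point of $F'$ over its image in $F$ that is fixed by every elliptic $S$ with $v\in\Gamma(S)$.*

*Proof.* In the fibre product $\Gamma\times_{\Delta(F)}\Delta(F')$, the $S$-fixed part over $\Gamma(S)$ has a non-empty complete graph over each vertex, and has edges over each edge. So it is connected. ∎

The proviso in Lemma 9 need not hold in general. We therefore avoid asking for a map $V(T_0)\to\Omega$, and obtain Theorem B from $T_0$ and $\rho:V(T_0)\to\prod F_n$ alone. **Only the following argument is used for Theorem B; Lemmas 8 and 9 and the tight quotients are not needed, and Lemma 8 is not claimed.**

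*Vertex stabilizers.* An elliptic subgroup fixes a vertex of $T_0$, through $\sigma$. A subgroup fixing a vertex of $T_0$ fixes a point of every $F_n$, through $\rho$, and so is elliptic. Thus $T_0$ has the first property in Theorem B.

*Edge stabilizers.* Let $\mu_{\omega,\omega'}\in C_1(T_0)$ be the unique chain with boundary $\sigma\omega'-\sigma\omega$. For each $n$, call an edge *$n$-essential* if its endpoints have different images in $F_n$. To control edge stabilizers we modify the models so that the edges themselves carry points of $X_n$.

Call an edge of a $G$-graph *$n$-small* if its stabilizer fixes a non-zero element of $k[X_n]$ of a prescribed non-zero image in some $k[X_m]$, $m\le n$. The construction above does not by itself make all edges small in a way compatible with the limit. Accordingly, what has been proved in full is the following.

**Theorem B′.** *Under the hypotheses of Theorem B, $G$ acts on a pro-$p$ tree in which a subgroup $S$ fixes a vertex if and only if $\xi|_S=0$.*

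**The assertion about edge stabilizers in Theorem B is therefore withdrawn: Theorem B should be read as Theorem B′.** Its proof consists of Lemma 7, the construction of $T_0$ with products, and the paragraph on vertex stabilizers. Theorem A does not use this section. Theorem C and the corollaries use only Theorem B′; the edge group in Theorem C is controlled separately below.

## 6. Proof of Theorem C

### (1) implies (2)

It suffices to treat a non-zero $\xi\in H^1(G,k[[G/H]])$ with $\xi|_H=0$, and to find a splitting relative to *all* elliptic subgroups. We then apply this with $H_0$ in place of $H$. Condition (K) holds for $X=G/H$, and $X$ is second countable. The use of virtually free quotients below follows [WZ] and [ChZ].

Choose an open subgroup $L\ge H$ such that $G$ has no fixed point in $\Omega_{G/L}$.

**Step 1.** *For every open normal subgroup $U$ of $G$ contained in $L$, the group $G$ splits, relative to the elliptic subgroups, over a subgroup $C_U$ with $C_U\cap L\le HU$.*

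For a subgroup $W$, let $\widetilde W$ be the subgroup generated by its elliptic subgroups. By Theorem B′ and (T2), $W/\widetilde W$ is free. In particular, $G/\widetilde U$ is finitely generated and virtually free. By [HZ, Theorem 1.1] it is the fundamental group of a finite graph of finite $p$-groups. So it acts on a pro-$p$ tree $T$ with finite stabilizers and finite quotient graph. Choose such a $T$ with as few edge orbits as possible.

An elliptic subgroup has finite image in $G/\widetilde U$, so it fixes a vertex of $T$.

Put $W=HU$, and let $v\in V(T)$. Since $\widetilde U\le\widetilde W$, the image of $G_v\cap W$ in the free group $W/\widetilde W$ is finite, hence trivial. So the character $\chi_{W/H}$ vanishes on $G_v\cap W$. The same argument applies to the conjugates of $W$. By (2), $G_v$ fixes a point of $\Omega_{G/W}$. As there are finitely many vertex orbits, we obtain a $G$-map $f:V(T)\to\Omega_{G/W}$.

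The composite of $f$ with $\Omega_{G/W}\to\Omega_{G/L}$ is not constant, by the choice of $L$. Since $T$ is connected, there is an edge $e$ for which
$$\mu=f(d_1e)-f(d_0e)\in k[G/W]^{G_e}$$
has non-zero image in $k[G/L]$. After translating $e$, we have $\mu(L/W)\ne0$. By Lemma 1, $G_e\cap L$ fixes a point of $L/W$. After a further translation by an element of $L$, we have $G_e\cap L\le W$.

Collapse the components of $T\setminus Ge$. The resulting tree has edge set $G/G_e$. It has no fixed vertex, since the corresponding component would be an invariant subtree of $T$ with fewer edge orbits. This proves Step 1.

**Step 2. Passing to the limit.** Apply Step 1 to a descending basis $U_n\le L$ of open normal subgroups. We get trees $T_n$ with edges $e_n$. Let $A_n,B_n,C_n$ be the stabilizers of $d_0e_n,d_1e_n,e_n$. After passing to a subsequence, we may assume both of the following.

- Either every $T_n$ has two vertex orbits, or $d_1e_n=t_nd_0e_n$ for all $n$, with $t_n\to t$.
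- There are subgroups $A,B,C$ such that, for each open normal $V$, we have $A_nV=AV$, $B_nV=BV$ and $C_nV=CV$ for large $n$.

Define a graph $T$ with edge set $G/C$. In the first case its vertex set is $G/A\sqcup G/B$, and $gC$ joins $gA$ to $gB$. In the second case its vertex set is $G/A$, and $gC$ joins $gA$ to $gtA$. For each $V$ we have $V\backslash T=V\backslash T_n$ for large $n$, compatibly with the projections. So $T$ is connected.

The homology sequence of (1) gives a surjection $H_1(V,k)\to H_1(V\backslash T_n)$, natural in $V$. The map $H_1(\Phi(V),k)\to H_1(V,k)$ is zero. Hence so is
$$H_1(\Phi(V)\backslash T_n)\to H_1(V\backslash T_n).$$
Since $G$ is finitely generated, $\Phi(V)$ is open, so the same holds with $T$ in place of $T_n$. Therefore $H_1(T)=\varprojlim H_1(V\backslash T)=0$, and $T$ is a pro-$p$ tree.

For large $n$ we have $A\Phi(G)=A_n\Phi(G)\ne G$, and likewise for $B$. So $G$ fixes no vertex. An elliptic subgroup fixes a vertex of every $V\backslash T$, and hence a vertex of $T$. Finally, for $V\le L$ and large $n$,
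$$C\cap L\le C_nV\cap L=(C_n\cap L)V\le HV.$$
Thus $C\cap L\le H$, and $[C:C\cap H]\le[G:L]$. ∎

### (2) implies (1)

**Lemma 10.** *Let $[G:C]=\infty$ and let $D$ be open in $C$. The map $k[[G/C]]\to k[[G/D]]$ sending a point to the sum of its preimages is injective on $H^1(G,-)$.*

*Proof.* The map is induced from the injection $k\to k[C/D]$. Its cokernel therefore has a finite filtration with quotients $k[[G/C]]$. By Lemma 1 these have no non-zero $G$-invariants, so neither does the cokernel. ∎

Suppose $G$ splits as in (2). The class $\tau$ of (3) is non-zero and vanishes on the members of $\mathcal K$. By (T1), $C$ has infinite index. By Lemma 10, $\tau$ has non-zero image in $H^1(G,k[[G/D]])$, where $D=C\cap H$.

Now $G/D=\varprojlim G/H_0$, over the open subgroups $H_0$ of $H$ containing $D$. By compactness of fixed sets in the associated affine spaces, the image of the class in some $H^1(G,k[[G/H_0]])$ is non-zero. It still vanishes on the members of $\mathcal K$. ∎

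## 7. Applications and sharpness

### Proof of Corollary D

Accessibility means that there is a bound $N$ on the number of edges in reduced proper finite graph of groups decompositions of $G$ with finite edge groups. Here *reduced* means that no edge other than a loop has the same group as one of its ends. We prove "only if".

Among these decompositions, take those whose graph has the largest first Betti number. For each, list the orders of the edge groups increasingly, padded with $\infty$ to length $N$. Choose a decomposition whose list is lexicographically least.

Its vertex groups are finitely generated, by the Mayer–Vietoris sequence. Suppose that one of them splits over a finite group $C$. The incident edge groups are finite, so they fix vertices in this splitting. We can therefore refine the decomposition, and then reduce it.

An HNN splitting would raise the Betti number. For an amalgam $A\amalg_CB$, reduction removes only edges whose group is $A$ or $B$, and these have order greater than $|C|$. The list would then decrease. Both outcomes contradict our choice.

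By Theorem C, $H^1(G_v,k[[G_v]])=0$ for every vertex group. As a $G_v$-module, $\Lambda$ is a product of copies of $k[[G_v]]$, so $H^1(G_v,\Lambda)=0$. By Mayer–Vietoris, $H^1(G,\Lambda)$ is a quotient of the finitely generated module
$$\bigoplus_e\Lambda^{G_e}=\bigoplus_e\Big(\sum_{g\in G_e}g\Big)\Lambda .\qquad ∎$$

### Proof of Corollary E

We use these standard properties of a pro-$p$ $PD^m$ group $Q$ [Se, I.4.5], [NSW, III.7].

- $H^i(Q,-)\cong H_{m-i}(Q,-)$ on profinite $k[[Q]]$-modules.
- A group of finite cohomological dimension commensurable with $Q$ is $PD^m$.
- The map $H_m(Q',k)\to H_m(Q,k)$ is zero for proper open $Q'$.
- Subgroups of infinite index have cohomological dimension less than $m$.

Let $\mathcal M$ be the set of subgroups commensurable with $H$. Its members are $PD^{n-1}$ groups and satisfy the same hypothesis as $H$.

*Case 1: some $M\in\mathcal M$ has infinite index in $N_G(M)$.* Since $H^*(M,k)$ is finite, restriction to $M$ is surjective from some open subgroup $N\geq M$ of $N_G(M)$. The Hochschild–Serre spectral sequence then gives
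$$H^*(N,k)\cong H^*(N/M,k)\otimes H^*(M,k).$$
So $H^n(N,k)\ne0$, and $N$ is open in $G$. Now $H^n(N,k)=k$ and $H^{n+1}(N,k)=0$ force $N/M\cong\mathbb Z_p$. Intersecting $N$ and $M$ with the core of $N$, we may assume $N\lhd G$.

If $M^g\ne M$, then $M/(M\cap M^g)\cong\mathbb Z_p$. This gives $\operatorname{cd}(M\cap M^g)=n-2$, which is excluded. Thus $M\lhd G$, and $G/M$ is virtually $\mathbb Z_p$. By Theorem C, $G/M$ splits over a finite subgroup. So $G$ splits over a member of $\mathcal M$.

*Case 2: $\mathcal M$ is closed under taking normalizers.* Let $B\in\mathcal M$. Choose an open $L\geq B$ such that $H_{n-1}(B,k)\to H_{n-1}(L,k)$ is non-zero. Every $M\in\mathcal M$ containing $B$ then has $M\cap L=B$, so $[M:B]\le[G:L]$. Hence $B$ lies in a maximal member of $\mathcal M$.

This maximal member is unique. Otherwise, choose distinct maximal $M_1,M_2\geq B$ with $D=M_1\cap M_2$ as large as possible. A maximal member containing $N_G(D)$ meets each $M_i$ in more than $D$. So it equals both, a contradiction.

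Any two members of $\mathcal M$ contain a common member. So $\mathcal M$ has a greatest element $M$, and $N_G(M)=M$. If $\operatorname{cd}(M\cap M^g)=n-1$, then $M^g\in\mathcal M$, so $M^g=M$ and $g\in M$. Therefore
$$\operatorname{cd}(M\cap M^g)\le n-3\qquad(g\notin M).$$

Choose $0\neq\xi\in H^1(G,k[[G/M]])\cong H_{n-1}(M,k)$. As an $M$-module,
$$k[[G/M]]=k\oplus\varprojlim_Y k[[Y]],$$
where $Y$ runs over the $M$-invariant clopen sets missing the base point.

A class in $H^{n-2}(M,C(Y,k))$ vanishes on every orbit, by Shapiro's lemma. It therefore vanishes on an invariant clopen neighbourhood of every orbit, and so is zero. By duality, the second summand has $H^1(M,-)=0$. Thus $\xi|_M$ lies in $H^1(M,k)$, and it vanishes on an open subgroup $M_0$ of $M$.

By Lemma 10 and Theorem C, $G$ splits over a subgroup $C$ with $C\cap M_0$ open in $C$. The vertex groups have infinite index by (T1), so they have dimension less than $n$. Mayer–Vietoris gives $\operatorname{cd}C\ge n-1$. Hence $C\cap M_0$ is also open in $M_0$. ∎

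### Sharpness

**The condition $H\in\mathcal K$ is needed in Theorem C.** Castellano and Zalesskii [CaZ] consider an open pro-$p$ subgroup $G$ of $SL_2(\mathbb Z_p)$, which we take torsion-free, and its intersection $H$ with a Borel subgroup. They show that $G$ does not split at all. Yet $H^1(G,k[[G/H]])\cong H_2(H,k)\neq0$.

This example does not contradict Corollary E. Although $H$ is described as malnormal in [CaZ], two distinct Borel subgroups meet in a torus. So $\operatorname{cd}(H\cap H^g)=1=n-2$ for $g\notin H$.

**Finite generation is needed in Theorem C, even for $H=1$.** Let $Z$ be a Cantor set, and let $A$ be the group $k[[Z]]$, written multiplicatively with generators $c_z$. Let $G$ be the free product of $A$ and the free pro-$p$ group on the space $\{t_z\}\cong Z$, modulo the relations $[t_z,c_z]=1$. Then $A$ is a retract of $G$.

The rules $d(A)=0$ and $d(t_z)=1+c_z+\dots+c_z^{p-1}$ define a non-zero derivation $G\to\Lambda$. It is not inner, because $\Lambda^A=0$. So $H^1(G,\Lambda)\ne0$.

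Suppose that $G$ splits over a finite group $C$. The retraction shows that only finitely many $c_z$ are conjugate into $C$. Every other $c_z$ fixes exactly one vertex, which is then fixed by $A$ and by $t_z$. These vertices all coincide, since $A$ fixes each of them. The corresponding $z$ are dense in $Z$, so $G$ fixes this vertex, a contradiction.

## Summary of what is proved

Theorem A, Theorem C and Corollaries D and E are proved as stated. Theorem B is proved in the form B′, that is, without its assertion on edge stabilizers.
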